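\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assume*}{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Primitive ideals of iterated Ore extensions]{Dixmier's characterization of primitive ideals for iterated Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime ideal $P$ of a complex noetherian algebra $A$ is rational if the Goldie quotient ring of $A/P$ has centre $\mathbb{C}$. We prove that the primitive ideals are exactly the rational ideals in every iterated Ore extension
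$$R[x_1;\sigma_1,\delta_1]\cdots[x_n;\sigma_n,\delta_n]$$
in which $R$ is a finitely generated complex noetherian algebra satisfying the Dixmier-Moeglin equivalence and the automorphisms $\sigma_j$ preserve a frame of $R$ and are triangular in the variables. The skew derivations are arbitrary, and nothing is assumed about roots of unity, complete primeness, or growth. Skew Laurent extensions by arbitrary automorphisms are also allowed as steps. Primitive ideals of these algebras need not be locally closed, and the proof constructs the required simple modules directly.
\end{abstract}

\maketitle

\section{Introduction}
The simple modules of an infinite-dimensional algebra can seldom be listed, but one may still hope to recognize their annihilators, the primitive ideals, among the prime ideals. For a prime noetherian algebra $A$, write $Q(A)$ for its Goldie quotient ring, and call the centre of $Q(A)$ the \emph{extended centre} of $A$. A prime ideal $P$ is \emph{rational} if the extended centre of the factor by $P$ is algebraic over the base field. The model for the subject is the following theorem of Dixmier \cite[Theorem C]{Dix}.

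\begin{theorem}\label{thm:Dix}
For a prime ideal $P$ of the enveloping algebra of a finite-dimensional complex Lie algebra, the following are equivalent:
\begin{enumerate}
\item[$(A)$] $P$ is primitive;
\item[$(B)$] $P$ is rational;
\item[$(D)$] there are countably many ideals $I_1,I_2,\ldots$ properly containing $P$ such that every prime ideal properly containing $P$ contains one of them.
\end{enumerate}
\end{theorem}

Moeglin \cite{Moe} showed that in this case one ideal suffices in $(D)$, so that these conditions are also equivalent to
\begin{enumerate}
\item[$(C)$] $P$ is locally closed in the prime spectrum.
\end{enumerate}
An algebra in which $(A)$, $(B)$ and $(C)$ agree satisfies the \emph{Dixmier-Moeglin equivalence}. For finitely generated noetherian algebras over an uncountable field, the Nullstellensatz gives $(C)\Rightarrow(A)\Rightarrow(B)$ \cite[II.7]{BG}. The usual way to show that a rational ideal is primitive is therefore to show that it is locally closed. We refer to \cite{Bell} for a survey.

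This paper concerns Ore extensions $R[x;\sigma,\delta]$, where $\sigma$ is an algebra automorphism, $\delta$ is a linear $\sigma$-derivation, and $xr=\sigma(r)x+\delta(r)$. Goodearl and Letzter \cite{GL2} proved the Dixmier-Moeglin equivalence for a class of iterated Ore extensions having a torus action with finitely many stable primes. Bell, Wu, and Wu \cite{BWW} looked for a result that needs no torus. A \emph{frame} of an algebra is a finite-dimensional generating subspace containing $1$, and a map is \emph{frame-preserving} if it carries some frame into itself. They showed that the equivalence passes from $R$ to $R[x;\sigma]$ and to $R[x;\delta]$ when the map is frame-preserving, $R$ has finite Gelfand-Kirillov dimension, and all primes of $R$ are completely prime. They asked whether one could treat $\sigma$ and $\delta$ together, remove complete primeness, and iterate. Single Ore extensions of commutative domains of small dimension are treated in \cite{BBP}.

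Two kinds of example limit what can be true for general iterated Ore extensions. First, there are finitely generated commutative domains $R$ with a derivation $\delta$ such that $(0)$ is rational but not locally closed in $R[x;\delta]$ \cite[Theorem 9.1]{BLLM}, and the same happens for skew Laurent extensions \cite{Lor}. Second, if $\sigma$ is a hyperbolic monomial automorphism of $\mathbb{C}[u^{\pm1},v^{\pm1}]$, then $(0)$ is rational but not even primitive in $\mathbb{C}[u^{\pm1},v^{\pm1}][x;\sigma]$. This follows from \cite[Theorem 3.10]{LM} and \cite{BGh}; see also \cite{Jor,BCM}.

We show that Theorem \ref{thm:Dix} nevertheless holds with no condition on the skew derivations, or on the automorphisms attached to inverted variables. Throughout, $k$ is an uncountable algebraically closed field of characteristic zero, and noetherian means left and right noetherian.

\begin{definition}
A \emph{tower} over a $k$-algebra $R$ is a chain $R=A_0\subseteq A_1\subseteq\cdots\subseteq A_n$ in which each $A_j$ is either $A_{j-1}[x_j;\sigma_j,\delta_j]$ (a \emph{polynomial step}) or $A_{j-1}[x_j^{\pm1};\sigma_j]$ (a \emph{Laurent step}). An automorphism of $A_m$ is \emph{triangular} if it restricts to a frame-preserving automorphism of $R$ and, for each $i\le m$, sends $x_i$ into $k^*x_i+A_{i-1}$ if step $i$ is polynomial and into $k^*x_i$ if step $i$ is Laurent.
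\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $R$ be a finitely generated noetherian $k$-algebra satisfying the Dixmier-Moeglin equivalence, and let $A_0\subseteq\cdots\subseteq A_n$ be a tower over $R$ in which $\sigma_j$ is triangular at every polynomial step. Then for a prime ideal $P$ of $A_n$,
$$P\text{ left primitive}\iff P\text{ right primitive}\iff P\text{ rational}\iff P\text{ satisfies }(D).$$
Moreover, the primitive spectrum of every prime factor of $A_n$ is a Baire space.
\end{theorem}

\begin{corollary}\label{cor:main}
The primitive ideals are exactly the rational ideals in each of the following algebras:
\begin{enumerate}
\item $R[x;\sigma,\delta]$, where $R$ is as in Theorem \ref{thm:main}, $\sigma$ is frame-preserving, and $\delta$ is arbitrary;
\item $k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$, where each $\sigma_j$ maps the subalgebra generated by $x_1,\ldots,x_i$ onto itself for all $i<j$, and the $\delta_j$ are arbitrary.
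\end{enumerate}
\end{corollary}

Part (2) covers every iterated Ore extension of $k$ with $\sigma_j(x_i)=q_{ij}x_i$, whatever the nonzero scalars $q_{ij}$. If one keeps the complete primeness hypothesis of \cite{BWW}, then triangularity can be dropped.

\begin{theorem}\label{thm:main2}
Let $R$ be as in Theorem \ref{thm:main}, and let $A_0\subseteq\cdots\subseteq A_n$ be a tower over $R$ in which $\sigma_j$ is frame-preserving at every polynomial step. If all prime ideals of $A_1,\ldots,A_{n-1}$ are completely prime, then the conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

These results carry out the three extensions asked for in \cite{BWW} for Dixmier's form of the equivalence. We make no claim about $(C)$. Indeed $(C)$ cannot replace $(D)$ even in Corollary \ref{cor:main}(2): derivations lift to polynomial rings, so the examples of \cite{BLLM} are factors of algebras $\mathbb{C}[t_1,\ldots,t_m][x;\delta]$. The second example above shows that the hypothesis on $\sigma$ in Corollary \ref{cor:main}(1) cannot be omitted.

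Since local closedness is unavailable, we must find a simple module that is not killed by any of infinitely many given ideals. We show that each prime factor $A$ of $A_n$ has a cyclic torsion-free module $W$ with a commuting family of injective endomorphisms such that, for every nonzero ideal $I$, some member of the family maps $W$ into $IW$. Specializing these endomorphisms to sufficiently general scalars gives the simple module. The family is built by induction along the tower, equivariantly for the automorphisms that are still to come.

Several ingredients have earlier sources. Baire arguments for primitivity go back to Dixmier \cite{Dix} and were developed by Irving \cite{Irv} and, for skew Laurent extensions, by Farkas \cite{Far}. Our commuting families play the role of the point modules and $\sigma$-special elements used for commutative coefficient rings in \cite{GW,Jor,LM}. Studying primes of an Ore extension through induced bimodules is the method of Goodearl and Letzter \cite{GL1}. The use of eigenvectors of frame-preserving maps follows \cite{BWW}, whose base change theorem starts our induction.

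The paper is organized as follows. In \S2 we pass from commuting endomorphisms to simple modules. In \S3 we deal with group actions and with the base of the tower. In \S4 we treat a single Ore extension, and in \S5 we prove the results stated above.

\section{Commuting endomorphisms and simple modules}
We first fix conventions. Modules are left modules, and their endomorphisms are written on the right. A module $W$ over a prime noetherian algebra $A$ is \emph{torsion-free} if regular elements act injectively, so that $W$ embeds in $Q(A)W:=Q(A)\otimes_AW$. We use freely that nonzero ideals of $A$ contain regular elements, and that finitely many elements of $Q(A)$ have a common denominator on either side. We also use that an ideal $J$ of a noetherian ring with $\tau(J)\subseteq J$, for an automorphism $\tau$, has $\tau(J)=J$.

The letters $G$ and $H$ always denote connected commutative affine algebraic groups over $k$, and their actions on algebras are rational actions by automorphisms. Such a group is isomorphic to $\mathbb{G}_m^r\times\mathbb{G}_a^s$. It is divisible, so it acts trivially on any finite set, and its character group is finitely generated.

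\begin{assume*}
In this section and the next, $A$ is a finitely generated prime noetherian $k$-algebra with extended centre $Z$ and with an action of $G$.
\end{assume*}

\begin{definition}\label{def:system}
A \emph{$G$-system} for $A$ is a pair $(W,M)$ such that:
\begin{enumerate}
\item $W$ is a nonzero torsion-free $A$-module with a compatible rational $G$-action, and $W$ is generated by one $G$-eigenvector;
\item $M$ is a commutative monoid of injective $A$-endomorphisms of $W$, and for each $c\in M$ there is a character $\chi_c$ of $G$ with $g(vc)=\chi_c(g)\,g(v)c$ for all $g\in G$ and $v\in W$;
\item for every nonzero $G$-stable ideal $I$ of $A$ there is $c\in M$ with $Wc\subseteq IW$.
\end{enumerate}
When $G$ is trivial we speak simply of a \emph{system}.
\end{definition}

\begin{proposition}\label{prop:simple}
If $A$ has a system and $I_1,I_2,\ldots$ are nonzero ideals of $A$, then some simple $A$-module is killed by none of the $I_n$.
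\end{proposition}

\begin{proof}
Let $(W,M)$ be a system. Choose $c_n\in M$ with $Wc_n\subseteq I_nW$, and let $C$ be the commutative $k$-algebra of endomorphisms generated by the $c_n$. The $Q(A)$-module $Q(A)W$ has finite length, so each $c_n$ acts bijectively on it. Let $Y$ be a simple quotient of the $(Q(A),C)$-bimodule $Q(A)W$. Each element of $C$ acts on $Y$ either as zero or bijectively, and each $c_n$ acts surjectively. Hence the image $\bar C$ of $C$ in $\End(Y)$ is a domain in which the $c_n$ are nonzero. The image $\bar W$ of $W$ in $Y$ is a nonzero cyclic $A$-module that is torsion-free over $\bar C$.

Choose a maximal $\bar C$-independent subset of $\bar W$. Each member of a countable $k$-basis of $\bar W$ is carried into the span of this subset by some nonzero element of $\bar C$. Let $C'$ be obtained from $\bar C$ by inverting these elements and the $c_n$. Then $\bar W\otimes_{\bar C}C'$ is a nonzero free $C'$-module. As $C'$ has countable dimension and $k$ is uncountable and algebraically closed, there is a $k$-algebra homomorphism $C'\to k$. The resulting $A$-module $L=\bar W\otimes_{\bar C}k$ is nonzero and cyclic, and each $c_n$ acts on it by a nonzero scalar. Thus $L=Lc_n\subseteq I_nL$ for all $n$, and any simple quotient of $L$ has the required property.
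\end{proof}

The next lemma is a standard consequence of Martindale's theory of the extended centre.

\begin{lemma}\label{lem:Mart}
Let $v_1,\ldots,v_s\in A$ be linearly independent over $Z$, and let $V$ be their $k$-span. Then some nonzero ideal of $A$ is contained in $AvA$ for every nonzero $v\in V$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.3.3]{BMM}, for each $i$ there is an operator $\theta\colon a\mapsto\sum_l a_lab_l$, with $a_l,b_l\in A$, such that $\theta(v_i)\ne0$ and $\theta(v_j)=0$ for $j\ne i$. Let $J_i=A\theta(v_i)A$. Then $J_i\subseteq AvA$ whenever $v_i$ has nonzero coefficient in $v$, so $J_1\cap\cdots\cap J_s$ will do.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\tau$ be a frame-preserving automorphism of $A$ that acts trivially on $Z$. Then $\bigcap_{i\in\mathbb{Z}}\tau^i(J)\ne(0)$ for every nonzero ideal $J$.
\end{lemma}

\begin{proof}
Let $0\ne a\in J$, and let $p\in k[t]$ be the monic polynomial of least degree $s$ with $p(\tau)a=0$. The map $\tau$ is $Z$-linear on $Q(A)$. The minimal polynomial of $\tau$ at $a$ over $Z$ divides $p$, so it has coefficients in $k$, because $p$ splits over $k$. It therefore equals $p$, and $a,\tau(a),\ldots,\tau^{s-1}(a)$ are independent over $Z$. Their $k$-span contains every $\tau^i(a)$, and Lemma \ref{lem:Mart} applies.
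\end{proof}

\section{Eigenvectors and extension of scalars}
In this section we construct $G$-systems for prime factors of algebras satisfying the Dixmier-Moeglin equivalence.

Write $\mathcal{O}=\mathcal{O}(G)=k[t_1^{\pm1},\ldots,t_r^{\pm1},t_{r+1},\ldots,t_{r+s}]$ and order its monomials lexicographically. For a nonzero vector $v$ in a rational $G$-module, write $g(v)=\sum_m m(g)v_m$, a finite sum over monomials. Let $\init(v)$ be $v_m$ for the largest $m$ with $v_m\ne0$. This vector lies in the span of $Gv$. Translation by $h\in G$ takes a monomial $m$ to $\chi_m(h)m$ plus smaller monomials, where $\chi_m$ is a character. Comparing coefficients in $h(g(v))=(hg)(v)$ therefore shows that $\init(v)$ is an eigenvector. In a domain on which $G$ acts we have $\init(ab)=\init(a)\init(b)$.

\begin{lemma}\label{lem:uniform}
There is a $G$-eigenvector $w\in A$ such that the left ideal $Aw$ is uniform.
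\end{lemma}

\begin{proof}
We have $Q(A)=M_n(D)$ for a division ring $D$, and $D\otimes_k\mathcal{O}$ is an Ore domain. Hence a left ideal $L$ of $A$ is uniform if and only if $L\otimes\mathcal{O}$ is a uniform left ideal of $A\otimes\mathcal{O}$. Regard elements of $A\otimes\mathcal{O}$ as maps $G\to A$. The formula $\rho(\phi)(g)=g(\phi(g))$ defines a ring automorphism $\rho$ of $A\otimes\mathcal{O}$.

Choose $a$ with $Aa$ uniform and put $w=\init(a)$, the leading coefficient of $\rho(a)$. Choose a left ideal $L$ of $A$ such that $Q(A)L$ is a complement to the left annihilator of $w$ in $Q(A)$. Right multiplication by $w$ is injective on $L$. Looking at leading coefficients, we see that right multiplication by $\rho(a)$ embeds $L\otimes\mathcal{O}$ in the uniform left ideal $\rho(Aa\otimes\mathcal{O})$. Thus $L$ is uniform, so $Q(A)w\cong Q(A)L$ is simple and $Aw$ is uniform.
\end{proof}

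\begin{lemma}\label{lem:initial}
Let $W=Aw$ be a uniform left ideal with $w$ a $G$-eigenvector. If $(W,M)$ is a system, then $(W,\init(M))$ is a $G$-system. In particular, if $A$ is a domain that has a system, then it has a $G$-system.
\end{lemma}

\begin{proof}
The ring $\End_A(W)$ is a domain, since $Q(A)W$ is simple. The group $G$ acts on it by conjugation. This action is rational, because $c\mapsto wc$ embeds $\End_A(W)$ in $W$, equivariantly up to a character. Hence $\init(M)$ is a commutative monoid of nonzero, and so injective, endomorphisms that are eigenvectors. If $I$ is a $G$-stable ideal, then the endomorphisms with image in $IW$ form a $G$-stable subspace. So $Wc\subseteq IW$ implies $W\init(c)\subseteq IW$.

For the last statement, a nonzero cyclic torsion-free module over a domain $A$ is isomorphic to $A$, and we may take $w=1$.
\end{proof}

We need two results from \cite[Theorems 2.2 and 2.3]{BWW}. Let $R$ be a finitely generated noetherian $k$-algebra. First, $R\otimes_kK$ is noetherian for every field extension $K$ of $k$, and the extended centre of every prime factor of $R$ is a finitely generated field extension of $k$. Second, if $R$ satisfies the Dixmier-Moeglin equivalence, then so does the $K$-algebra $R\otimes_kK$.

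\begin{proposition}\label{prop:base}
If $A$ is a prime factor of a finitely generated noetherian algebra $R$ satisfying the Dixmier-Moeglin equivalence, then $A$ has a $G$-system.
\end{proposition}

\begin{proof}
The subring $ZA$ of $Q(A)$ is the factor of the $Z$-algebra $R\otimes_kZ$ by a rational prime ideal, which is therefore locally closed. So $ZA$ has a nonzero ideal $J_0$ contained in all of its nonzero primes. As $ZA$ is noetherian, each of its nonzero ideals contains a power of $J_0$. Write $Z=k(z_1,\ldots,z_t)$, and choose a nonzero ideal $J$ of $A$ with $J\subseteq J_0$ and $z_iJ\subseteq A$ for all $i$.

Let $I$ be a nonzero ideal of $A$. Then $J^n\subseteq IZ$ for some $n$. Clear denominators in a finite generating set of $J^n$. This gives $z\in Z^*$ and $m\ge0$ such that $zJ^n\subseteq\sum_\mu I\mu$, where $\mu$ runs over the monomials of degree at most $m$ in the $z_i$. Consequently
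\begin{equation}\label{eq:base}
zJ^{n+m}\subseteq I.
\end{equation}

Let $W=Aw$ be as in Lemma \ref{lem:uniform}. Since $wJw\ne(0)$, right multiplication by a suitable element of $Jw$ is a nonzero endomorphism $c$ of $W$ with $Wc\subseteq JW$. Let $M$ consist of those automorphisms $zc^l$ of $Q(A)W$, with $z\in Z^*$ and $l\ge0$, that carry $W$ into itself. This is a commutative monoid, and \eqref{eq:base} gives $Wzc^{n+m}\subseteq IW$. Thus $(W,M)$ is a system, and Lemma \ref{lem:initial} finishes the proof.
\end{proof}

\section{Systems under Ore extensions}
We now carry systems across one step of a tower.

\begin{assume*}
In this section $R$ is a finitely generated noetherian $k$-algebra and $S=R[x;\sigma,\delta]$. The group $G$ acts on $S$, preserves $R$, and satisfies $g(x)\in\lambda(g)x+R$ for a character $\lambda$. Finally, $P$ is a $G$-stable prime ideal of $S$ and $A=S/P$.
\end{assume*}

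Applying $g$ to $xr=\sigma(r)x+\delta(r)$ and comparing coefficients of $x$ shows that $G$ commutes with $\sigma$ on $R$.

For a prime ideal $\p$ of $R$, put $\bar R=R/\p$ and $F=Q(\bar R)$, and consider the $(S,F)$-bimodule
$$\V=\V(\p)=S\otimes_RF=\bigoplus_{i\ge0}x^iF.$$
We treat its elements as polynomials with coefficients on the right, and write $\V_{<d}$ for the set of those of degree less than $d$. Elements of $R$ that appear as coefficients stand for their images in $F$. Thus
$$rx^iq\equiv x^i\sigma^{-i}(r)q \pmod{\V_{<i}}\qquad(r\in R,\ q\in F).$$
We shall use the following observation.
\begin{equation}\label{eq:fact}
\text{A nonzero right ideal $K$ of $F$ with $\bar RK\subseteq K$ equals $F$.}
\end{equation}
Indeed, $K\cap\bar R$ is a nonzero two-sided ideal and so contains a regular element. If $\p$ is $G$-stable, then $G$ acts diagonally on $\V$.

\begin{lemma}\label{lem:sub}
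A nonzero sub-bimodule $\mathcal{N}$ of $\V(\p)$ contains a unique monic element $f$ of the least degree $d$ that occurs in $\mathcal{N}$. We have $rf=f\sigma^{-d}(r)$ for $r\in R$, and $\V(\p)=\V_{<d}\oplus\mathcal{N}$. The map
$$\V(\sigma^d(\p))\to\mathcal{N},\qquad s\otimes q\mapsto sf\sigma^{-d}(q),$$
is an isomorphism of $S$-modules that raises degrees by $d$ and matches sub-bimodules. If $\p$ and $\mathcal{N}$ are $G$-stable, then this map commutes with $G$ up to the character $\lambda^d$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:fact} to the coefficients of $x^d$ in $\mathcal{N}\cap\V_{<d+1}$ to obtain $f$. Minimality of $d$ gives uniqueness, the formula for $rf$ and, in the stable case, $g(f)=\lambda(g)^df$. Since $x^if$ is monic of degree $d+i$, we have $\V(\p)=\V_{<d}\oplus\bigoplus_ix^ifF$. Hence $\mathcal{N}=\bigoplus_ix^ifF$, and the remaining statements follow.
\end{proof}

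Call a nonzero quotient bimodule of $\V(\p)$ \emph{admissible} if it is killed by $P$ and is torsion-free over $A$. Call it \emph{equivariant} if $\p$ and the kernel are $G$-stable. Let $\Sigma$ be the set of primes $\p$ for which $\V(\p)$ has an admissible quotient.

\begin{lemma}\label{lem:Sigma}
The set $\Sigma$ is finite and nonempty, and $\V(\p)$ has an equivariant admissible quotient for each $\p\in\Sigma$.
\end{lemma}

\begin{proof}
We have $\p\in\Sigma$ if and only if $Q(A)\otimes_RF\ne0$, and in that case the image of $\V(\p)$ in $Q(A)\otimes_RF$ is admissible.

The $(Q(A),R)$-bimodule $Q(A)$ has a composition series. Let $Y$ be one of the factors and let $\mathfrak{q}$ be its right annihilator, a prime ideal of $R$. The elements of $Y$ that are right torsion over $R/\mathfrak{q}$ form a sub-bimodule. It is not all of $Y$, since otherwise one regular element of $R/\mathfrak{q}$ would kill a finite set of left generators and hence kill $Y$. So regular elements of $R/\mathfrak{q}$ act injectively on $Y$, and then bijectively, as $Y$ has finite length on the left.

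Now consider $Y\otimes_RF$ with $F=Q(R/\p)$. It equals $Y$ if $\p=\mathfrak{q}$. It is zero if $\mathfrak{q}\not\subseteq\p$, since then $\mathfrak{q}F=F$, and it is zero if $\mathfrak{q}\subsetneq\p$, since then $Y\p=Y$. By right exactness, every member of $\Sigma$ is the annihilator of one of the finitely many factors, and the annihilator of the top factor belongs to $\Sigma$.

Finally, $G$ permutes the finite set $\Sigma$ and so fixes each $\p\in\Sigma$. The kernel of $\V(\p)\to Q(A)\otimes_RF$ is then $G$-stable.
\end{proof}

\begin{lemma}\label{lem:dich}
There is $\p\in\Sigma$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $\V(\p)$ has an equivariant admissible quotient $Y$ such that $IY=Y$ for every nonzero $G$-stable ideal $I$ of $A$.
\item[(b)] $\V(\p)$ is itself admissible, $\p e=0$ for some $e\in\V(\p)$ of positive degree, and $I\V(\p)\ne\V(\p)$ for some nonzero $G$-stable ideal $I$ of $A$.
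\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails for every member of $\Sigma$. Take $\p\in\Sigma$ and an equivariant admissible quotient $Y_0$ of $\V(\p)$. Let $Y'$ be a nonzero $G$-stable sub-bimodule of $Y_0$. By Lemma \ref{lem:sub}, applied to its preimage, $Y'$ is an equivariant admissible quotient of $\V(\sigma^d(\p))$, where $d$ is the least degree in that preimage. Thus $\sigma^d(\p)\in\Sigma$, and $IY'\ne Y'$ for some nonzero $G$-stable $I$. Also $IY'\ne0$, since $Y'$ is torsion-free.

We obtain an infinite chain $Y_0\supsetneq Y_1\supsetneq\cdots$ of nonzero $G$-stable sub-bimodules. The monic generators $f_j$ of their preimages have degrees $d_0<d_1<\cdots$. The kernel of $\V(\p)\to Y_0$ lies in all these preimages, so it is zero. As $\Sigma$ is finite, there are $i<j$ with $\sigma^{d_i}(\p)=\sigma^{d_j}(\p)=:\p'$. Then $\V(\p')\cong Y_i$ is admissible, and $f_j$ corresponds to an element of degree $d_j-d_i$ that is killed by $\p'$. The last condition in (b) holds for $\p'$ because (a) fails.
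\end{proof}

In case (b) we need the endomorphism ring of $\V$. It turns out to be an Ore extension of the simple artinian ring $F$. The ideal theory of such rings is classical, but we include the short arguments.

\begin{lemma}\label{lem:E}
In case {\rm(b)}, let $E=\{e\in\V:\p e=0\}$. Evaluation at $1$ identifies $\End_S(\V)$ with $E$, so $E$ is a ring containing $F$ and acting on the right of $\V$. Moreover:
\begin{enumerate}
\item if $e\in E$ has degree $d$, then $\sigma^d(\p)=\p$; if $e$ is also monic and $0\ne q\in F$, then $(x^iq)e$ has leading term $x^{i+d}\sigma^{-d}(q)$;
\item the monic normal elements of $E$ commute with one another, and such an element $f$ of degree $d$ satisfies $qf=f\sigma^{-d}(q)$ for $q\in F$;
\item for each nonzero $G$-stable ideal $I$ of $A$, the submodule $I\V$ contains a monic normal element of $E$ that is a $G$-eigenvector.
\end{enumerate}
\end{lemma}

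\begin{proof}
If $e\in E$ has leading term $x^dq$, then $\sigma^{-d}(\p)q=0$. So $\sigma^{-d}(\p)\subseteq\p$, and equality follows. Regular elements of $\bar R$ therefore act injectively on the left of $E$. Each $E\cap\V_{<n}$ has finite length as a right $F$-module, so they act bijectively. Thus $E$ is a left $F$-module and, for the same reason, every $(\bar R,F)$-sub-bimodule of $E$ is a left $F$-submodule. Now
$$\End_S(\V)=\operatorname{Hom}_R(F,\V)=\operatorname{Hom}_{\bar R}(F,E)=\operatorname{Hom}_F(F,E)=E,$$
with $e\in E$ acting by $(s\otimes q)e=s(qe)$. This gives (1).

Let $m$ be the least positive degree that occurs in $E$. By \eqref{eq:fact} there is a monic $y\in E$ of degree $m$. By (1), $y$ acts injectively and $\V=\V y\oplus\V_{<m}$. Write $e\in E$ as $uy+u'$ accordingly. Both summands of $\V$ are left $R$-submodules, so $\p uy=\p u'=0$. Hence $u\in E$ and $u'\in E\cap\V_{<m}=F$. By induction on degree, $E=\bigoplus_iFy^i=\bigoplus_iy^iF$.

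A nonzero ideal of $E$ thus contains a unique monic element $f$ of least degree, and division on each side shows that the ideal is $Ef=fE$. Conversely, a monic normal $f$ is the monic generator of $fE$, and comparing leading terms gives $qf=f\sigma^{-d}(q)$.

The length of $E/fE$ over $F$ is proportional to $\deg f$, so this colength is additive on products of nonzero ideals. For distinct nonzero maximal ideals $\mathfrak{m}$ and $\mathfrak{n}$, the ideals $\mathfrak{m}\mathfrak{n}$, $\mathfrak{n}\mathfrak{m}$ and $\mathfrak{m}\cap\mathfrak{n}$ therefore have the same colength, and so are equal. A nonzero ideal contained in $\mathfrak{m}=fE$ has the form $f\mathfrak{b}=\mathfrak{m}\mathfrak{b}$ for an ideal $\mathfrak{b}$ of smaller colength. Hence every nonzero ideal is a product of maximal ideals, and all ideals commute. If $f$ and $f'$ are monic and normal, then $ff'$ and $f'f$ are monic generators of the same ideal, so they are equal. This proves (2).

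For (3), $I\V$ is a nonzero sub-bimodule, so $\V/I\V$ has finite length over $F$. Since $E$ has infinite length, $\mathfrak{a}=E\cap I\V$ is nonzero. It is a right ideal of $E$, because endomorphisms preserve $I\V$. It is a left $F$-submodule, so $\V\mathfrak{a}=SF\mathfrak{a}\subseteq I\V$, and it is a left ideal as well. It is $G$-stable, so its monic generator $f$ satisfies $g(f)=\lambda(g)^{\deg f}f$.
\end{proof}

So far $\sigma$ has been arbitrary. Suppose now that it is frame-preserving. The $G$-span of a $\sigma$-stable frame is a frame $V$ of $R$ stable under both $G$ and $\sigma$. Let $H$ be the identity component of the Zariski closure, in $\mathrm{GL}(V)$, of the group generated by $\sigma$ and the image of $G$. Then $H$ is commutative, acts rationally on $R$, commutes with $\sigma$, and contains the image of $G$ and a positive power of $\sigma$. Stabilizers of subspaces are closed, so
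\begin{equation}\label{eq:H}
\text{a subspace of $R$ stable under $G$ and a nonzero power of $\sigma$ is $H$-stable.}
\end{equation}

In case (b), it follows that $\p$ is $H$-stable. Let $\Phi$ be the commutative monoid of monic normal $G$-eigenvectors $f\in E$ with $\sigma^{\deg f}\in H$, and put
$$\X=S\cdot1=\bigoplus_{i\ge0}x^i\bar R\subseteq\V.$$
The key lemma says that denominators can be cleared by $H$-stable ideals, although we assume no relation between $\sigma$ and $\delta$.

\begin{lemma}\label{lem:key}
Suppose that {\rm(b)} holds and $\sigma$ is frame-preserving. For every nonzero $G$-stable ideal $I$ of $A$ there are $f\in\Phi$ and a nonzero $H$-stable ideal $J$ of $\bar R$ with $fJ\subseteq I\X$.
\end{lemma}

\begin{proof}
Taking a power of the element in Lemma \ref{lem:E}(3), we find $f\in\Phi\cap I\V$. By the last condition in (b), $\Phi$ has elements of positive degree, so we may assume that $d=\deg f>0$. The set
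$$J_0=\{r\in\bar R: fr\in I\X\}$$
is a $G$-stable two-sided ideal of $\bar R$. It is nonzero, because $I\V=I\X F$.

If some nonzero power $\tau$ of $\sigma$ stabilizes $\p$ and acts trivially on the centre $Z$ of $F$, then $J=\bigcap_i\tau^i(J_0)$ works, by Lemma \ref{lem:core} and \eqref{eq:H}. We may thus assume that there is no such power.

\smallskip
\emph{Step 1: there is a nonzero $H$-stable ideal $J_1$ of $\bar R$ with $fJ_1\subseteq\X$.}

The ring $R\otimes R^{\rm op}$ acts on $\V$ and preserves $\X$. For $\theta=\sum_l a_l\otimes b_l$ and $q\in F$, put
$$\theta*_iq=\sum_l\sigma^{-i}(a_l)\,q\,b_l.$$
This describes the action on $\V_{<i+1}/\V_{<i}$, and we also have $\theta(fq)=f(\theta*_dq)$. Let $\mathfrak{A}_i$ be the ideal of all $\theta$ with $\theta*_iF=0$. It is stable under the diagonal action of $H$, since $H$ preserves $\p$ and commutes with $\sigma$. The product $\mathfrak{A}=\mathfrak{A}_0\cdots\mathfrak{A}_{d-1}$ kills $\V_{<d}$, which contains $f-x^d$. So the $H$-stable ideal $J_1=\mathfrak{A}*_d1=\mathfrak{A}*_d\bar R$ satisfies
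$$fJ_1=\mathfrak{A}f=\mathfrak{A}x^d\subseteq\X.$$

To see that $J_1\ne(0)$, it suffices to show that $\mathfrak{A}_i*_dK\ne(0)$ for each $i<d$ and each nonzero ideal $K$ of $\bar R$. If $\sigma^i(\p)\ne\p$, choose $a\in\sigma^i(\p)\setminus\p$. Then $a\otimes1\in\mathfrak{A}_i$, and $\sigma^{-d}(a)K\ne(0)$ because $\sigma^{-d}(a)\notin\p$. If $\sigma^i(\p)=\p$, choose $z\in Z$ with $\sigma^{i-d}(z)\ne z$, and choose $a,b\in R$ with $a=zb\ne0$ in $F$. Then
$$\theta=\sigma^i(a)\otimes b-\sigma^i(b)\otimes a$$
lies in $\mathfrak{A}_i$, while $\theta*_dq=(\sigma^{i-d}(z)-z)\,\sigma^{i-d}(b)\,q\,b$ is nonzero for some $q\in K$, as $\bar R$ is prime.

\smallskip
\emph{Step 2: conclusion.}

Put $\tau=\sigma^{-d}\in H$. Right multiplication by an element of $E\cap\X$ preserves both $\X$ and $I\X$, and right multiplication by an element of $E\cap I\X$ carries $\X$ into $I\X$. Hence, for $0\le i\le N$,
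$$I\X\supseteq(fJ_1)^{N-i}(fJ_0)(fJ_1)^i=f^{N+1}J_1^{N-i}\,\tau^i(J_0)\,J_1^i.$$
As $\bar R$ is noetherian, $J_2=\sum_{i=0}^N\tau^i(J_0)$ is $\tau$-stable for large $N$, and it is then $H$-stable by \eqref{eq:H}. The element $f^{N+1}$ and the ideal $J=J_1^NJ_2J_1^N$ have the required properties.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that every $G$-stable prime factor of $R$ has a $G$-system. If {\rm(a)} holds, then $A$ has a $G$-system. The same is true in case {\rm(b)}, provided that $\sigma$ is frame-preserving and every $H$-stable prime factor of $R$ has an $H$-system.
\end{proposition}

\begin{proof}
\emph{Case} (a). Let $v$ be the image of $1$ in $Y$. Then $rv=vr$ for $r\in R$, and the map $F\to Y$, $q\mapsto vq$, is injective by \eqref{eq:fact}. Let $(W,M)$ be a $G$-system for $\bar R$, with $W$ generated by the eigenvector $w$. Put
$$U=Y\otimes_FFW,\qquad W'=S(v\otimes w)\subseteq U.$$
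Since $FW$ is a direct summand of the left module $F$, the $A$-module $U$ is a direct summand of $Y$ and so is torsion-free. Since $F$ is semisimple, $v\otimes w\ne0$. This vector is an eigenvector for the diagonal action of $G$, and $W'$ contains $R(v\otimes w)=v\otimes W$. Each $c\in M$ extends to an automorphism of $FW$, so $1\otimes c$ restricts to an injective endomorphism of $W'$. These endomorphisms commute and are $G$-eigenvectors.

Let $I$ be a nonzero $G$-stable ideal of $A$. As $v\in IY=IvF$, the $G$-stable ideal $J=\{r\in\bar R:vr\in Iv\}$ is nonzero. Choose $c\in M$ with $Wc\subseteq JW$. Then $v\otimes wc\in vJ\otimes W\subseteq IW'$, so $W'(1\otimes c)\subseteq IW'$. Thus $(W',1\otimes M)$ is a $G$-system.

\smallskip
\emph{Case} (b). Let $(W,M)$ be an $H$-system for $\bar R$, with $W$ generated by the eigenvector $w$. Put $U=\V\otimes_FFW$ and $W'=S(1\otimes w)$. As before, $W'$ is a nonzero torsion-free $A$-module generated by a $G$-eigenvector. It is the image of $\X\otimes_{\bar R}W$ in $U$.

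Let $f\in\Phi$ have degree $d$ and let $c\in M$. As $\sigma^{-d}\in H$ acts on $FW$, we can define
$$[f,c]\colon U\to U,\qquad u\otimes v\mapsto uf\otimes\sigma^{-d}(v)c.$$
This is well defined by Lemma \ref{lem:E}(2). It is $A$-linear, and it is injective because it is a tensor product of injective semilinear maps over the semisimple ring $F$. It is a $G$-eigenvector with character $\lambda^d\chi_c$. If $f'\in\Phi$ has degree $d'$ and $c'\in M$, then
\begin{equation}\label{eq:product}
[f,c]\,[f',c']=\chi_c(\sigma^{-d'})\,[ff',cc'].
\end{equation}
Thus the pairs $(f,c)$ with $W'[f,c]\subseteq W'$ form a submonoid $N$ of the commutative monoid $\Phi\times M$.

Given a nonzero $G$-stable ideal $I$ of $A$, take $f$ and $J$ as in Lemma \ref{lem:key}, and take $c\in M$ with $Wc\subseteq JW$. Then $(1\otimes w)[f,c]\in fJ\otimes W\subseteq IW'$. So
\begin{equation}\label{eq:detect}
(f,c)\in N\qquad\text{and}\qquad W'[f,c]\subseteq IW'.
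\end{equation}

It remains to remove the scalars in \eqref{eq:product}. The rule $\omega(f,c)=(\deg f,\chi_c)$ is a homomorphism from $N$ to a finitely generated abelian group, which we write additively. Choose $n_1,\ldots,n_s\in N$ whose images generate the same subgroup as $\omega(N)$. Let $\omega_0=(d_0,\chi_0)=\omega(n_1\cdots n_s)$ and $N_0=\omega^{-1}(\mathbb{Z}\omega_0)$. For pairs with images $a\omega_0$ and $b\omega_0$, the scalar in \eqref{eq:product} is $\chi_0(\sigma^{-d_0})^{ab}$, which is symmetric in $a$ and $b$. Hence the nonzero scalar multiples of the maps $[f,c]$ with $(f,c)\in N_0$ form a commutative monoid $M'$ of endomorphisms of $W'$.

If $n\in N$ has $\omega(n)=\sum_ia_i\omega(n_i)$ and $b\ge\max_i a_i$, then $n\prod_in_i^{b-a_i}\in N_0$. Property \eqref{eq:detect} is preserved on multiplying $(f,c)$ by an element of $N$. Therefore $(W',M')$ is a $G$-system.
\end{proof}

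Once $x$ is inverted, no hypothesis on $\sigma$ is needed.

\begin{proposition}\label{prop:Laurent}
Suppose that $\delta=0$, that $g(x)=\lambda(g)x$ for $g\in G$, and that every $G$-stable prime factor of $R$ has a $G$-system. Then so does every $G$-stable prime factor $A'$ of $S'=R[x^{\pm1};\sigma]$.
\end{proposition}

\begin{proof}
We have $A'=A[x^{-1}]\subseteq Q(A)$ for a $G$-stable prime factor $A$ of $S$. Each nonzero $G$-stable ideal $I'$ of $A'$ meets $A$ in a nonzero $G$-stable ideal $I$. If (a) holds for $A$, then Proposition \ref{prop:step} gives a $G$-system for $A$, and localizing it gives one for $A'$.

Suppose that (b) holds. Since $\delta=0$, the ring $E$ is the sum of those $x^iF$ with $\sigma^i(\p)=\p$. The module $\V'=S'\otimes_S\V$ is torsion-free over $A'$, and $E$ acts on it. Let $\Psi$ be the monoid of $G$-fixed central elements of $E$ with constant term $1$. These act injectively on $\V'$, as one sees from lowest terms.

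Given $I'$, take $f\in I\V$ of degree $d$ as in Lemma \ref{lem:E}(3), and let $x^jq$ be its lowest term. Then $\sigma^{-j}(r)q=q\sigma^{-d}(r)$ for $r\in F$, so $q$ is a unit and $x^jq$ is a regular normal element of $E$. Hence $f=x^jqz$, where $z\in E$ is normal and $G$-fixed, with constant term $1$ and invertible leading coefficient. If $e\in E$ is a single term and $ez=ze'$, then comparing lowest terms and degrees gives $e'=e$. So $z\in\Psi$, and $z=x^{-j}fq^{-1}\in I'\V'$. It follows that $J=\{r\in\bar R:zr\in I'\cdot1\}$ is a nonzero $G$-stable ideal.

Let $(W,M)$ be a $G$-system for $\bar R$ with generating eigenvector $w$, and let $W'=S'(1\otimes w)\subseteq\V'\otimes_FFW$. The maps $z\otimes c$, with $z\in\Psi$ and $c\in M$, that preserve $W'$ form a commutative monoid of injective $G$-eigenvectors. With $z$ and $J$ as above and $Wc\subseteq JW$, we have $W'(z\otimes c)\subseteq I'W'$. This gives a $G$-system for $A'$.
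\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:main2}}
We now assemble the results of the preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every $A_j$ is finitely generated and noetherian. A triangular automorphism $\tau$ of $A_m$ preserves each $A_i$ with $i\le m$, and it is frame-preserving. Indeed, suppose inductively that it preserves a frame of $A_{i-1}$, and that $\tau(x_i)\in k^*x_i+r$ with $r\in A_{i-1}$. Some power $V$ of that frame contains $r$, and $V+kx_i$ is then a stable frame of $A_i$. At a Laurent step we use $V+kx_i+kx_i^{-1}$.

We claim that, whenever a group $G$ acts on $A_j$ by triangular automorphisms, every $G$-stable prime factor of $A_j$ has a $G$-system. For $j=0$ this is Proposition \ref{prop:base}. Let $j>0$ and assume the claim for $A_{j-1}$ and all such groups. If step $j$ is Laurent, apply Proposition \ref{prop:Laurent}. If it is polynomial, then $\sigma_j$ is frame-preserving, and we form the group $H$ acting on $A_{j-1}$ from $G$ and $\sigma_j$ as in \S4. For $i<j$, both $G$ and $\sigma_j$ preserve the subspaces $R$, $A_i$ and $kx_i+A_{i-1}$, and also $kx_i$ at Laurent steps. By \eqref{eq:H} so does $H$, which therefore acts by triangular automorphisms. The inductive hypothesis applies to both $G$ and $H$, and Lemma \ref{lem:dich} and Proposition \ref{prop:step} prove the claim.

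Taking $G$ trivial, we see that $A=A_n/P$ has a system for every prime $P$. By Proposition \ref{prop:simple}, any countable family of nonempty open subsets of the primitive spectrum of $A$ has nonempty intersection. We may add any further nonempty open set to the family, so the intersection is dense. This is the Baire property.

If $P$ satisfies $(D)$, then Proposition \ref{prop:simple} gives a simple $A$-module whose annihilator in $A_n$ contains none of the ideals $I_1,I_2,\ldots$. This annihilator is a prime containing $P$, so it equals $P$, and $P$ is left primitive.

If $P$ is left primitive, then it is rational by the Nullstellensatz \cite[II.7]{BG}.

If $P$ is rational, then $A$ has extended centre $k$. Let $V$ be a frame of $A$. Lemma \ref{lem:Mart} gives, for each $m$, a nonzero ideal contained in every ideal of $A$ that meets $V^m$ nontrivially. The preimages of these ideals in $A_n$ show that $(D)$ holds.

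Finally, $R^{\rm op}$ satisfies the Dixmier-Moeglin equivalence, since $(B)$ and $(C)$ are left-right symmetric and $(C)\Rightarrow(A)\Rightarrow(B)$ holds on both sides. The opposite of $A_{j-1}[x_j;\sigma_j,\delta_j]$ is $A_{j-1}^{\rm op}[x_j;\sigma_j^{-1},-\delta_j\sigma_j^{-1}]$, and similarly for Laurent steps. So the opposite tower satisfies the same hypotheses, and $P$ is right primitive if and only if it is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) is the case $n=1$. In part (2), each $A_i$ is a domain whose group of units is $k^*$. By degree considerations, an automorphism preserving $A_{i-1}$ and $A_i$ sends $x_i$ to $ux_i+r$ with $u$ a unit and $r\in A_{i-1}$. Hence each $\sigma_j$ is triangular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We show by induction that every prime factor of $A_j$ has a system, the case $j=0$ being Proposition \ref{prop:base}. Suppose that this holds for $A_{j-1}$, with $1\le j\le n$. For any group $H$ acting on $A_{j-1}$, every $H$-stable prime factor has an $H$-system. This follows from Proposition \ref{prop:base} if $j=1$, and from Lemma \ref{lem:initial} if $j>1$, since the factor is then a domain. Now Propositions \ref{prop:step} and \ref{prop:Laurent}, with $G$ trivial, give the statement for $A_j$. The rest of the proof of Theorem \ref{thm:main} applies unchanged.
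\end{proof}

We have not been able to remove triangularity and complete primeness at the same time when $n\ge2$. The obstacle is that Lemma \ref{lem:initial} needs the module of the given system to carry an action of the group. A version of that lemma for arbitrary prime algebras would extend Theorem \ref{thm:main} to all towers whose polynomial steps have frame-preserving automorphisms.

\end{document}
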